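\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\en}{\mathsf e}

\begin{document}

\title{Exact rates of decay for the fast diffusion equation:\\
finite entropy data and the edge of the continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note is about the convergence of solutions of the fast diffusion equation to Barenblatt profiles, in dimension $d\ge2$ and for exponents $m<(d-1)/d$. Bonforte, Dolbeault, Grillo and V\'azquez bounded the relative entropy by $C\,e^{-2\Lambda t}$, where $\Lambda$ is a Hardy--Poincar\'e constant, for data trapped between two profiles. For $m>(d-2)/d$ we prove this bound for all data of finite entropy, with a universal constant. We then determine the exact asymptotic behaviour of the entropy, in a class which contains the data they considered. It is $t^{-\theta}e^{-2\Lambda t}$, with $\theta=3/2$, $1/2$ or $0$ according to the value of $m$. This decides in which range their rate is attained by a solution.
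\end{abstract}

\section{Introduction}

We consider nonnegative solutions $u(\tau,y)$ of the fast diffusion equation
\begin{equation}\label{FDE}
\partial_\tau u=\nabla\cdot(u^{m-1}\,\nabla u)\,,\qquad y\in\R^d\,,\quad d\ge2\,,\quad m<1\,.
\end{equation}
Their behaviour changes at the exponents
\[
m_*:=\frac{d-4}{d-2}\,,\qquad m_c:=\frac{d-2}d\,,\qquad m_2:=\frac d{d+2}\,,\qquad m_1:=\frac{d-1}d\,,
\]
with $m_*=-\infty$ and $m_2=m_1$ if $d=2$. We shall use the parameters
\[
\alpha:=\frac1{m-1}<0\,,\qquad\beta:=\alpha+\frac{d-2}2\,,\qquad\lambda_{01}:=4|\alpha|-2d=-4\beta-4\,.
\]
The number $\beta$ decreases with $m$, and equals $0$, $-1$, $-2$ at $m=m_*$, $m_c$, $m_2$. The substitution
\begin{equation}\label{change}
v(t,x)=e^{2d|\alpha|t}\,u\big(\tau,e^{2|\alpha|t}x\big)\,,\qquad\tau=\int_0^te^{\lambda_{01}\sigma}\,d\sigma\,,
\end{equation}
turns \eqref{FDE} into
\begin{equation}\label{FP}
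\partial_tv=\nabla\cdot(v^{m-1}\,\nabla v)+2|\alpha|\,\nabla\cdot(x\,v)\,,\qquad v(0,\cdot)=v_0\,.
\end{equation}
The limit $t\to\infty$ describes large times if $m\ge m_c$, and the approach to extinction if $m<m_c$. The \emph{Barenblatt profiles} $V_D=(D+|x|^2)^\alpha$, $D>0$, are steady states of \eqref{FP}. The distance to $V_D$ is measured by the \emph{relative entropy}
\[
\E[v]:=\int_{\R^d}\en[v]\,dx\,,\qquad\en[v]:=\frac1{m-1}\left[\frac{v^m-V_D^m}m-V_D^{m-1}\,(v-V_D)\right]\ge0\,,
\]
where $(v^m-V_D^m)/m$ means $\log(v/V_D)$ if $m=0$.

The main theorem of M.~Bonforte, J.~Dolbeault, G.~Grillo and J.L.~V\'azquez in \cite{BDGV} applies to data such that

\smallskip
\noindent{\bf (H1)} $V_{D_0}\le v_0\le V_{D_1}$, where $D_0\ge D\ge D_1>0$;

\noindent{\bf (H2)} $v_0-V_D$ is integrable, with integral zero if $m>m_*$.
\smallskip

\noindent It asserts that, for $m\ne m_*$,
\begin{equation}\label{old}
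\E[v(t)]\le C\,e^{-2\Lambda t}\,,\qquad
\Lambda:=\begin{cases}\beta^2&\text{if }m\le m_2\,,\\ \lambda_{01}&\text{if }m_2\le m\le m_1\,,\\ 2|\alpha|&\text{if }m_1\le m<1\,,\end{cases}
\end{equation}
with $C$ depending on $m$, $d$, $D_0$, $D_1$, $D$ and $\E[v_0]$.

For $m\ge m_1$, this estimate holds for all data of the right mass with $C=\E[v_0]$, by \cite{DD}, and its rate is attained by translates of $V_D$. We therefore assume throughout that
\[
m<m_1\,.
\]
In this range we improve both the hypothesis and the conclusion of \eqref{old}.

\section{Main results}

The map $v\mapsto D^{-\alpha}v(t,\sqrt D\,x)$ preserves \eqref{FP}, sends $V_D$ to $V_1$, and multiplies the entropy by a constant. So we take $D=1$ and write
\[
\rho:=1+|x|^2\,,\qquad V:=\rho^\alpha\,,\qquad d\mu:=\rho^{\alpha-1}\,dx\,,\qquad\|\cdot\|:=\|\cdot\|_{L^2(d\mu)}\,.
\]
Integrals are over $\R^d$, and with respect to $dx$ when no measure is shown. If $m>m_c$, $v$ denotes the unique solution with datum $v_0\in L^1(dx)$, see \cite{HP}. If $m\le m_c$, we always assume (H1), and $v$ is the solution which stays between $V_{D_0}$ and $V_{D_1}$, as in \cite{BBDGV,BDGV,BGV}. In both cases $v\in C([0,\infty);L^1_{\rm loc})$, and $v$ is smooth and positive for $t>0$.

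Our first result removes (H1) whenever the profile has finite mass.

\begin{theorem}[All data of finite entropy]\label{T1}
Let $d\ge2$ and $m_c<m<m_1$. There is a constant $C$, depending only on $m$ and $d$, such that for every nonnegative $v_0$ with $\int v_0=\int V$,
\[
\E[v(t)]\le C\,\E[v_0]\,e^{-2\Lambda t}\qquad\forall\,t\ge0\,.
\]
\end{theorem}

The datum may vanish, be unbounded, or have a tail so heavy that $v(t)/V$ is unbounded at all times.

\begin{corollary}\label{C1}
Let $m_2<m<m_1$. If $u_0\ge0$ has finite positive mass and finite second moment, then $\|u(\tau)-U(\tau)\|_{L^1}=O(1/\tau)$ as $\tau\to\infty$, where $U$ is a Barenblatt solution of \eqref{FDE} with the same mass.
\end{corollary}

Our second result gives the true size of the entropy. The linearization of \eqref{FP} at $V$ is governed by
\[
\LL g:=-\rho^{1-\alpha}\,\nabla\cdot(\rho^\alpha\,\nabla g)=-\rho\,\Delta g+2|\alpha|\,x\cdot\nabla g\,.
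\]
Let $\varphi$ be the smooth radial solution of $\LL\varphi=\Lambda\varphi$ with $\varphi(0)=1$, that is,
\[
\varphi={}_2F_1\big(\tfrac\beta2,\tfrac\beta2;\tfrac d2;-|x|^2\big)\quad\text{if }m\le m_2\,,\qquad
\varphi=1-\frac\Lambda{2d}\,|x|^2\quad\text{if }m\ge m_2\,.
\]
We define an exponent $\theta$, a weight $\omega$ and a constant $\mathsf K>0$ by the following table, in which $\sigma_d:=\sqrt{2\pi}\,|S^{d-1}|$.
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c}
&\theta&\omega&\mathsf K\\\hline
m<m_2\,,\ m\ne m_*&3/2&\rho^{-\beta/2}\,(1+\log\rho)&\dfrac{\Gamma(\frac\beta2)^2\,\Gamma(\frac{d-\beta}2)^2}{32\,\sigma_d\,\Gamma(\frac d2)^2}\\
m=m_*&1/2&1&1/(2\,\sigma_d)\\
m=m_2&1/2&\rho&d^2/(8\,\sigma_d)\\
m_2<m<m_1&0&\rho&1/(2\,\|\varphi\|^2)
\end{array}
\]
Our assumptions are:

\smallskip
\noindent{\bf (A1)} $v_0\ge0$, and both $\E[v_0]$ and $N[v_0]:=\int|v_0-V|\,\omega$ are finite;

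\noindent{\bf (A2)} if $m>m_*$, then $\int(v_0-V)=0$; if $m\le m_c$, then (H1) holds.
\smallskip

\noindent They follow from (H1)--(H2). Indeed, (H1) gives $|v_0-V|\le C\rho^{\alpha-1}$ and $\en[v_0]\le C\,|v_0-V|$, while $\omega$ belongs to $L^1(d\mu)$ if $m>m_*$ and is bounded if $m\le m_*$.

\begin{theorem}[Exact asymptotics]\label{T2}
Let $d\ge2$ and $m<m_1$, and assume {\rm(A1)--(A2)}. Then
\begin{equation}\label{new}
\E[v(t)]\le C\,(1+t)^{-\theta}\,e^{-2\Lambda t}\qquad\forall\,t\ge0\,,
\end{equation}
where $C$ depends only on $m$, $d$, on upper bounds for $\E[v_0]$ and $N[v_0]$, and on $D_0$, $D_1$ if $m\le m_c$. Moreover,
\begin{equation}\label{limit}
\lim_{t\to\infty}t^\theta\,e^{2\Lambda t}\,\E[v(t)]=\mathsf K\,\A^2\,,
\end{equation}
where the amplitude $\A$ is the finite number
\begin{equation}\label{amplitude}
\A:=\int(v_0-V)\,\varphi+(1-m)\int_0^\infty e^{\Lambda t}\left(\int\en[v(t)]\,(-\Delta\varphi)\right)dt\,.
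\end{equation}
If $m=m_*$, then $\A=\int(v_0-V)$. If $m\ne m_*$ and $v_0\ne V$, then $\A>\int(v_0-V)\,\varphi$.
\end{theorem}

Thus \eqref{old} is improved by a factor $t^{-3/2}$ for every $m<m_2$ to which it applies. The last two assertions provide data with $\A\neq0$ for each $m$, so \eqref{new} cannot be improved further; see Section~\ref{S:sharp}.

Let us describe the proofs. Theorem~\ref{T1} rests on an identity for the entropy production, whose nonlinear remainder has a good sign where $v>V$. A \emph{lower} bound on $v/V$ at infinity is then enough, and the flow creates such a bound by itself. For Theorem~\ref{T2}, we use the fact that the nonlinear part of \eqref{FP} is a multiple of the Laplacian of the entropy density. This allows us to follow the spectral components of $v-V$ which lie close to $\Lambda$. The other components are handled by a refined Hardy--Poincar\'e inequality, which we now state.

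The operator $\LL$ is a weighted Laplacian for the complete metric $\rho^{-1}|dx|^2$. It is therefore essentially self-adjoint on $C_c^\infty(\R^d)$ in $L^2(d\mu)$, and its form domain consists of all $g\in L^2(d\mu)$ for which
\[
\mathsf I[g]:=\int\rho^\alpha\,|\nabla g|^2
\]
is finite. Let $P_0$ be the orthogonal projection on the constants if $m>m_*$, which is when $\mu$ is finite, and let $P_0=0$ otherwise. Let $\varphi_\xi$ be the smooth radial solution of $\LL\varphi_\xi=(\Lambda+\xi^2)\,\varphi_\xi$ with $\varphi_\xi(0)=1$, and set
\[
\hat g(\xi):=\int g\,\varphi_\xi\,d\mu\,.
\]
Here and below, $\xi\in[0,1]$ if $m\le m_2$, and \emph{only $\xi=0$ is considered if $m>m_2$}.

\begin{proposition}\label{P:spec}
There are $\delta_0\in(0,1]$ and a finite measure $\nu$ on $[0,1]$, concentrated at $0$ if $m>m_2$, with the following properties. Let $0<\delta\le\delta_0$, and let $P$ be the spectral projection of $\LL$ on $[\Lambda,\Lambda+\delta]$.
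\begin{itemize}
\item[\rm(i)] For $g$ in the form domain,
\[
\mathsf I[g]\ge\Lambda\,\|g\|^2+\delta\,\big(\|g\|^2-\|Pg\|^2\big)-(\Lambda+\delta)\,\|P_0g\|^2\,.
\]
\item[\rm(ii)] Uniformly in $\xi$, we have $|\varphi_\xi|+\rho^{1/2}|\nabla\varphi_\xi|+\rho\,|\Delta\varphi_\xi|\le C\,\omega\le C'\rho$. Moreover $|\Delta\varphi_\xi|\le\Lambda+\xi^2$, and $-\Delta\varphi>0$ if $m\ne m_*$.
\item[\rm(iii)] If $g\in L^2(d\mu)\cap L^1(\omega\,d\mu)$, then $\|Pg\|^2=\int_{[0,\sqrt\delta]}|\hat g|^2\,d\nu$.
\item[\rm(iv)] If $F$ is continuous, then $t^\theta\int_{[0,\sqrt\delta]}e^{-2\xi^2t}\,F(\xi)\,d\nu(\xi)\to2\,\mathsf K\,F(0)$ as $t\to\infty$. If $m\le m_2$, then $\nu$ has a bounded density.
\end{itemize}
\end{proposition}

\section{A short history of the problem}

For $m>m_c$, convergence of integrable solutions to the Barenblatt profile is due to A.~Friedman and S.~Kamin \cite{FK} and, in full generality, to J.L.~V\'azquez \cite{V03}. The sharp entropy rate for $m\ge m_1$ was found by M.~Del Pino and J.~Dolbeault \cite{DD}; see also F.~Otto \cite{O}. These proofs stop at $m_1$. For $m_c<m<m_1$, J.A.~Carrillo and J.L.~V\'azquez \cite{CV} obtained the order $\tau^{-1/2}$ in $L^1$, and the optimal order $\tau^{-1}$ for radial data with small tails. Y.J.~Kim and R.J.~McCann \cite{KM} reached $\tau^{-1}$ without symmetry for $m_c<m\le m_2$, again for small tails. The spectrum of the linearized problem was computed by J.~Denzler and R.J.~McCann \cite{DM}. Its link with the nonlinear flow was established under (H1) in \cite{BBDGV,BDGV}.

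Later work weakened (H1), but kept a control of $v/V$ in the uniform norm. J.~Denzler, H.~Koch and R.J.~McCann \cite{DKM} proved sharp rates and higher order expansions for $m>m_c$, for solutions such that $v/V\to1$ uniformly. M.~Bonforte and N.~Simonov \cite{BS} showed that this happens if and only if
\[
\sup_{R>0}\,R^{2|\alpha|-d}\int_{|x|>R}v_0<\infty\,,
\]
and the constructive estimates of \cite{BDNS} are made under this condition too. It excludes the tails $|x|^{-s}$ with $d+2<s<2|\alpha|$, which are covered by Theorems~\ref{T1} and~\ref{T2}. For $m>m_2$ and small tails, the leading term of the solution was identified in \cite{DKM}, see also \cite{DT}. In that range, the new points in Theorem~\ref{T2} are the class of data and the criterion for $\A\ne0$.

For $m\le m_2$, the number $\Lambda$ is the bottom of the continuous spectrum. Whether the rate \eqref{old} is attained was left open in \cite{BDGV}, and the problem of resolving the dynamics beyond this threshold is raised in the introduction of \cite{DKM}. For $m<m_*$, M.~Fila, J.L.~V\'azquez, M.~Winkler and E.~Yanagida \cite{FVWY} found a continuum of slower rates for perturbations which decay slowly. They also proved that $\|v(t)-V\|_\infty\ge c_\varepsilon\,e^{-(\Lambda+\varepsilon)t}$ for perturbations of one sign. This determines the exponential rate, but not the algebraic factor. For $m=m_*$, the upper bound $t^{-1/2}$ is due to M.~Bonforte, G.~Grillo and J.L.~V\'azquez \cite{BGV}, when $|v_0-V|$ has a radial integrable majorant. Optimal rates in the uniform norm were then studied in \cite{FKW}. In this case Theorem~\ref{T2} removes the majorant and gives the limit. We know of no earlier result containing Theorem~\ref{T1}, or the exponents $\theta>0$ for $m\neq m_*$.

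Several of our tools are borrowed. Separating the bottom of the spectrum in an energy inequality is the Fourier splitting of M.E.~Schonbek \cite{S}. Integrating the Aronson--B\'enilan estimate along paths is the method of P.~Li and S.-T.~Yau, adapted to nonlinear diffusion in \cite{AuB}. The relation between the second moment and the entropy, which is the case $m\geq m_2$, $\xi=0$ of \eqref{mode} below, is exploited in \cite{DT}. Superharmonicity of radial solutions of the linearized equation is used in \cite{FVWY}. Finally, the factor $t^{-3/2}$ is familiar from the heat kernel of hyperbolic space, and it has the same origin here, namely the Plancherel measure of the Jacobi transform \cite{K}.

\section{Relative entropy and one-sided linearization}\label{S:lin}

In this section and the next two, $c$ and $C$ are positive constants depending only on $m$ and $d$, unless otherwise stated. Proposition~\ref{P:spec} is used here and proved independently in Section~\ref{S:spec}. To a smooth positive function $v$ we associate
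\[
w:=v/V\,,\qquad q:=w^{m-1}\,,\qquad h:=q-1\,,\qquad g:=\rho\,h=v^{m-1}-V^{m-1}\,.
\]
Thus $w=q^\alpha$, and large values of $v/V$ correspond to small values of $q$. With
\[
\Phi(q):=\int_1^qz^{\alpha-1}(z-1)\,dz\,,\qquad\Psi(q):=\int_q^1z^{\alpha-1}(z-1)^2\,dz\,,
\]
the entropy and the \emph{Fisher information} are
\[
\E=\alpha^2\int\rho^{\alpha+1}\,\Phi(q)\,,\qquad\I:=\alpha^2\int\rho^\alpha\,q^\alpha\,|\nabla g|^2\,,
\]
while $\|g\|^2=\int\rho^{\alpha+1}h^2$. Along the flow, $\E(t):=\E[v(t)]$ is nonincreasing and
\begin{equation}\label{diss}
\E'\le-\,\I
\end{equation}
in the sense of measures; see the Appendix.

The function $\Psi$ has the sign of $1-q$, and $|\Psi|\le|h|\,\Phi$. Comparing derivatives in $q$, we also find
\begin{equation}\label{elem}
|2\Phi-h^2|\le C\,|\Psi|\,,\qquad|q^\alpha-1-\alpha h|\le C\,\Phi\,,\qquad|h|\le C\,|q^\alpha-1|\qquad\text{for }0<q\le2\,.
\end{equation}
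If $m>m_c$, then $m>0$, and $\Phi$ is comparable to $(w-1)^2/(w+1)$ for all $w>0$. When in addition $\int v=\int V$, this gives
\begin{equation}\label{CK}
\int\rho^\alpha\,\Phi\le C\,\|v-V\|_{L^1}\le C\,,\qquad\|v-V\|_{L^1}^2\le C\,\E\,,\qquad\int_{\{w\ge2\}}\rho\,v\le C\,\E\,,
\end{equation}
the second bound by the Cauchy--Schwarz inequality. We shall also need
\begin{equation}\label{gap}
\Lambda<2|\alpha|\qquad\text{if }m_*<m<m_1\,.
\end{equation}
For $m\ge m_2$ this says that $|\alpha|<d$. For $m_*<m<m_2$ it follows from $\beta^2<2|\beta|\le2|\alpha|$.

\begin{lemma}\label{L:id}
Let $m_c<m<m_1$, $a:=\min\{2,-\beta\}$ and $Z:=\nabla g-a\,h\,x$. There are constants $b>0$ and $c_1,c_2\in\R$ such that, if $q$ is bounded and $\E$ and $\I$ are finite,
\begin{align}
\frac{\I-2\Lambda\,\E}{\alpha^2}&=\int\rho^\alpha\,q^\alpha\,|Z|^2+b\int\rho^{\alpha+1}\,\Psi-\int\rho^\alpha\,(2c_1\Phi+c_2\Psi)\,,\label{id1}\\
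\mathsf I[g]-\Lambda\,\|g\|^2&=\int\rho^\alpha\,|Z|^2-c_1\int\rho^\alpha\,h^2\,.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Since $\nabla g=\rho\,\nabla q+2hx$, we have
\begin{equation}\label{square}
|\nabla g|^2=|Z|^2+2a\,\rho\,h\,x\cdot\nabla q+a(4-a)\,(\rho-1)\,h^2\,.
\end{equation}
Differentiation in $q$ shows that
\[
Q:=q^\alpha h^2=2\Phi+(|\alpha|-2)\,\Psi\,,\qquad G:=\int_1^qz^\alpha(z-1)\,dz=\Phi-\Psi\,.
\]
As $q$ is bounded, $Q$, $G$, $|\Psi|$ and $h^2$ are at most a multiple of $\Phi$. Multiply \eqref{square} by $\rho^\alpha q^\alpha$. All terms are then integrable, and the mixed term is $2a\,\rho^{\alpha+1}x\cdot\nabla G$. We integrate it by parts, using
\[
\nabla\cdot(\rho^{\alpha+1}x)=(2\beta+4)\,\rho^{\alpha+1}-2(\alpha+1)\,\rho^\alpha\,.
\]
There is no contribution from infinity, because $\rho^{\alpha+1}G$ is integrable. We get
\[
\frac\I{\alpha^2}=\int\rho^\alpha q^\alpha|Z|^2+\int\rho^{\alpha+1}\big[a(4-a)\,Q-2a(2\beta+4)\,G\big]-\int\rho^\alpha\big[a(4-a)\,Q-4a(\alpha+1)\,G\big]\,.
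\]
Since $a(4-a)-a(2\beta+4)=-a(a+2\beta)=\Lambda$, this is \eqref{id1}, with
\[
b=a(4-a)\,|\alpha|-2\Lambda\,,\qquad c_1=a(4-a)-2a(\alpha+1)\,.
\]
If $m\ge m_2$, then $a=2$ and $b=4(d-|\alpha|)>0$. If $m<m_2$, then $\Lambda=a^2$, $a<2$ and $a\le|\alpha|$, so that $b\ge a^2(2-a)>0$. Multiplying \eqref{square} by $\rho^\alpha$ instead replaces $Q$ by $h^2$ and $G$ by $h^2/2$, and gives \eqref{id2}.
\end{proof}

The sign of $b$ allows us to linearize with no upper bound on $v/V$ at infinity. Given $R>0$, set
\[
\varepsilon[v]:=\begin{cases}\sup_{\R^d}(q-1)_++\sup_{|x|\le R}|q-1|+\|v-V\|_{L^1}&\text{if }m>m_c\,,\\[2pt]\sup_{\R^d}|q-1|&\text{if }m\le m_c\,.\end{cases}
\]

\begin{proposition}\label{P:key}
Let $m<m_1$. One can fix $R>0$ and $\delta\in(0,\delta_0]$, depending only on $m$ and $d$, with $\delta\le\Lambda/4$ if $m\ne m_*$, so that the following holds. Suppose that $\E$ is finite, that $\varepsilon:=\varepsilon[v]\le1/2$, and that $\int(v-V)=0$ if $m>m_*$. Then
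\begin{gather}
\alpha^2\,\|Pg\|^2\le\alpha^2\,\|g\|^2\le(2+C\varepsilon)\,\E\,,\label{key1}\\
\I\ge(2\Lambda-C\varepsilon)\,\E+\delta\,\big(2\,\E-\alpha^2\,\|Pg\|^2\big)\,.\label{key2}
\end{gather}
In particular, with a larger $C$,
\begin{equation}\label{key3}
\I\ge(2\Lambda-C\varepsilon)\,\E\,.
\end{equation}
\end{proposition}

\begin{proof}
For $q\le1+\varepsilon$ we have $2\Phi\ge(1+\varepsilon)^{\alpha-1}h^2$, which gives \eqref{key1}. To prove \eqref{key2} we may assume that $\I$ is finite. Then $g$ is in the form domain, since $\I\ge(1+\varepsilon)^\alpha\alpha^2\,\mathsf I[g]$.

We first check that $\|P_0g\|^2\le C\varepsilon\,\E$. If $m>m_*$, then $\int\rho^\alpha(q^\alpha-1)=0$, and \eqref{elem} yields
\[
\left|\int g\,d\mu\right|=\left|\int\rho^\alpha h\right|\le C\int\rho^\alpha\,\Phi\,.
\]
If $m>m_c$, the right-hand side is at most $C\min\{\E,\varepsilon\}$, by \eqref{CK}. If $m_*<m\le m_c$, it is at most $C\varepsilon\int|g|\,d\mu\le C\varepsilon\,\|g\|$. This proves the claim, and Proposition~\ref{P:spec}\,(i) becomes
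\begin{equation}\label{HP}
\mathsf I[g]-\Lambda\,\|g\|^2\ge\delta\,\big(\|g\|^2-\|Pg\|^2\big)-C\varepsilon\,\E\,.
\end{equation}

If $m\le m_c$, then $\big|2\E-\alpha^2\|g\|^2\big|\le C\varepsilon\,\E$. So \eqref{key2} follows from \eqref{HP} and the above lower bound on $\I$.

Let $m>m_c$. From $q^\alpha\ge(1+\varepsilon)^\alpha$, \eqref{id2}, \eqref{HP} and \eqref{key1}, we obtain
\[
\int\rho^\alpha q^\alpha|Z|^2\ge\delta\,\big(\|g\|^2-\|Pg\|^2\big)+c_1\int\rho^\alpha h^2-C\varepsilon\,\E\,.
\]
We insert this in \eqref{id1} and find
\[
\I-2\Lambda\,\E-\delta\,\big(2\,\E-\alpha^2\|Pg\|^2\big)\ge\alpha^2\int\rho^{\alpha+1}\,\mathcal R-C\varepsilon\,\E\,,
\]
where
\[
\mathcal R:=b\,\Psi-\Big(\delta+\frac{c_1}\rho\Big)(2\Phi-h^2)-\frac{c_2}\rho\,\Psi\,.
\]
At points where $|h|\le\varepsilon$, we have $|\mathcal R|\le C\,|\Psi|\le C\varepsilon\,\Phi$. At all other points, $q<1$ and $|x|>R$, by the definition of $\varepsilon[v]$. There $\Psi>0$, and $\mathcal R\ge(b-C\delta-CR^{-2})\,\Psi$ by \eqref{elem}, with $C$ independent of $\delta$ and $R$. This is nonnegative if $\delta$ is small and $R$ is large.
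\end{proof}

From now on $R$ and $\delta$ are fixed, and we write $\varepsilon(t):=\varepsilon[v(t)]$.

\section{Data with finite entropy}\label{S:finite}

Here $m_c<m<m_1$, $\int v_0=\int V$, and $\E_0:=\E[v_0]$ is finite. We use the following classical facts; see \cite{AB,HP,V03,V06}. The flow preserves mass and order, and it is a contraction in $L^1(dx)$. The smoothing effect gives $v\le C$ for $t\ge1$. Each solution converges to $V$ in $L^1(dx)$. Finally, the Aronson--B\'enilan estimate $\Delta u^{m-1}\le2d/(\lambda_{01}\tau)$ holds. For $p:=v^{m-1}=\rho\,q$, it reads
\begin{equation}\label{ABe}
\Delta p-2d\le\frac{2d}{e^{\lambda_{01}t}-1}\,.
\end{equation}

Equation \eqref{FP} is equivalent to $\partial_tp=p\,(\Delta p-2d)-|\alpha|\,|\nabla p|^2+2|\alpha|\,x\cdot\nabla p$. By \eqref{ABe}, along any smooth path $X(\sigma)$,
\[
\frac d{d\sigma}\,p(\sigma,X)\le\frac{2d\,p}{e^{\lambda_{01}\sigma}-1}+\frac{\big|\dot X+2|\alpha|X\big|^2}{4|\alpha|}\,.
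\]
Let $0<t_0<t$. We join $(t_0,y)$ to $(t,x)$ by the path for which $e^{-2|\alpha|\sigma}(\dot X+2|\alpha|X)$ is constant. Integration gives the Harnack inequality
\begin{equation}\label{Harnack}
p(t,x)\le\big(1-e^{-\lambda_{01}t_0}\big)^{-2d/\lambda_{01}}\left[p(t_0,y)+\frac{|x-\eta\,y|^2}{1-\eta^2}\right],\qquad\eta:=e^{-2|\alpha|(t-t_0)}\,.
\end{equation}

Since $|\alpha|>d/2\ge1$, we can fix $k\in(0,1)$ with $(1-k)|\alpha|>d/2$, and then $\rho^kV$ is integrable. By \eqref{gap}, we can also fix $\gamma\in(0,1)$ with $\kappa:=4|\alpha|\gamma>2\Lambda$.

\begin{lemma}\label{L:low}
With $r(t)^2:=1+\E_0\,e^{-4|\alpha|t}$, we have $\int\rho^k\,v(t)\le C\,r(t)^{2k}$ for $t\geq0$, and
\begin{equation}\label{qbound}
q(t,x)-1\le C\,e^{-ct}+C\,\frac{1+\E_0\,e^{-\kappa t}}{\rho}\qquad\text{for }t\ge1\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{CK} and H\"older's inequality, $\int\rho^kv_0\le C(1+\E_0^k)$. We use $\rho^k$ as a test function, as allowed by Lemma~\ref{L:weights}. The terms containing $V$ are integrable and cancel, so
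\[
\frac d{dt}\int\rho^kv\le-4|\alpha|k\int\rho^kv+C\int v+C\int\rho^{k-1}v^m\,.
\]
The last integral is at most $(\int v)^m(\int\rho^{(k-1)|\alpha|})^{1-m}\le C$. The moment bound follows.

As a consequence, half of the mass of $v(t_0)$ lies in a ball centred at $0$ with radius $C\,r(t_0)$. This ball contains a point $y$ with $v(t_0,y)\ge c\,r(t_0)^{-d}$, and so $p(t_0,y)\le C\,r(t_0)^{d/|\alpha|}\le C\,r(t_0)^2$. We apply \eqref{Harnack} with this point and $t_0=\gamma t$. Since $|x-\eta y|^2\le(1+\eta)|x|^2+2|y|^2$, we get $p(t,x)\le(1+Ce^{-ct})\,\rho+C\,r(\gamma t)^2$ for $t\ge1$. This is \eqref{qbound}.
\end{proof}

The next two lemmas deal with large and with bounded entropies respectively.

\begin{lemma}\label{L:large}
There is $C_1=C_1(m,d)\ge1$ such that $\E(t)\le C_1\,(1+\E_0\,e^{-2\Lambda t})$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $t\ge1$ be such that $\I$ is finite. By \eqref{qbound}, $q$ is bounded and \eqref{id1} applies. We drop the term containing $Z$. We use $0\le\Psi\le\Phi$ where $q\le1$, and $|\Psi|\le(q-1)\,\Phi$ where $q>1$. By \eqref{qbound} and \eqref{CK},
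\[
\I-2\Lambda\,\E\ge-\,C\int\rho^\alpha\,\Phi-C\int\rho^{\alpha+1}(q-1)_+\,\Phi\ge-\,C\,e^{-ct}\,\E-C\,(1+\E_0\,e^{-\kappa t})\,.
\]
Since $\kappa>2\Lambda$ and $\E(1)\le\E_0$, the result follows from \eqref{diss} and Gronwall's lemma.
\end{proof}

\begin{lemma}\label{L:small}
Let $\bar E>0$. Then $\varepsilon(t)\to0$ as $t\to\infty$, uniformly over the data with $\E_0\le\bar E$. For these data, $\E(t)\le C(m,d,\bar E)\,\E_0\,e^{-2\Lambda t}$.
\end{lemma}

\begin{proof}
Constants may now depend on $\bar E$. By \eqref{qbound} and the smoothing effect, $c\,V\le v\le C$ for $t\ge1$. The equation is therefore uniformly parabolic on each ball, and interior estimates \cite{LSU} bound $\nabla v$ on each ball for $t\ge2$. By interpolation,
\[
\sup_{|x|\le R}|q(t)-1|\le C\,\|v(t)-V\|_{L^1}^{1/(d+1)}\qquad\text{for }t\ge2\,.
\]
We combine this with \eqref{Harnack} for $y=0$ and $t_0=t/2$, and with the contraction property. This gives
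\begin{equation}\label{eps}
\varepsilon(t)\le C\,\|v(t/2)-V\|_{L^1}^{1/(d+1)}+C\,e^{-ct}\qquad\text{for }t\ge4\,.
\end{equation}

The functions $v(2)$ are uniformly bounded and locally equicontinuous, and their moments $\int\rho^kv(2)$ are bounded. So they form a totally bounded subset of $L^1(dx)$. Each of them is attracted by $V$ and the flow is a contraction, hence $\|v(t)-V\|_{L^1}\to0$ uniformly. By \eqref{eps}, $\varepsilon(t)\to0$ uniformly.

Thus, after a time $t_*=t_*(m,d,\bar E)$, inequality \eqref{key3} holds and implies $\I\ge\Lambda\,\E$. Hence $\E(t)\le Ce^{-\Lambda t}$, and \eqref{CK} and \eqref{eps} give $\varepsilon(t)\le Ce^{-ct}$. Using \eqref{key3} once more, we get
\[
\E(t)\le\E_0\,\exp\Big(-2\Lambda\,(t-t_*)+C\int_{t_*}^\infty e^{-c\sigma}\,d\sigma\Big)\qquad\text{for }t\ge t_*\,.
\]
For $t\le t_*$ we simply use $\E(t)\le\E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
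Take $\bar E=2C_1$. If $\E_0\le1$, Lemma~\ref{L:small} applies. Otherwise, define $t_1$ by $\E_0\,e^{-2\Lambda t_1}=1$. For $t\le t_1$, Lemma~\ref{L:large} gives $\E(t)\le2C_1\,\E_0\,e^{-2\Lambda t}$. In particular $\E(t_1)\le\bar E$. Lemma~\ref{L:small}, with datum $v(t_1)$, then gives $\E(t)\le C\,e^{-2\Lambda(t-t_1)}=C\,\E_0\,e^{-2\Lambda t}$ for $t\ge t_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
We normalize the mass by scaling. For $m>m_2$, the function $\rho V$ is integrable, and $\en[v_0]\le C\rho\,(v_0+V)$, so $\E_0$ is finite. By Theorem~\ref{T1}, \eqref{CK} and \eqref{change}, $\|v(t)-V\|_{L^1}$ is at most a multiple of $e^{-\lambda_{01}t}=(1+\lambda_{01}\tau)^{-1}$. A shift in time changes a Barenblatt solution by $O(1/\tau)$ in $L^1$.
\end{proof}

\section{The spectrum of $\LL$ near the threshold}\label{S:spec}

This section contains the proof of Proposition~\ref{P:spec}. The spectrum is known as a set \cite{DM,BDGV}, but we need the spectral measure.

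\medskip\noindent\emph{Radial functions.} Put $|x|=\sinh s$. On radial functions,
\begin{equation}\label{Jac}
-\LL=\partial_s^2+\big[(d-1)(\coth s-\tanh s)+2\beta\tanh s\big]\,\partial_s\,,
\end{equation}
and $d\mu=|S^{d-1}|\,W\,ds$, with $W:=(\sinh s)^{d-1}(\cosh s)^{2\alpha-1}$. This is the Jacobi operator with parameters $(\frac d2-1,\alpha-1)$. For any real $\beta$, the solution of $\LL F=(\beta^2+\xi^2)F$ which is smooth and equals $1$ at the origin is
\[
F_{\beta,\xi}:={}_2F_1\Big(\frac{\beta+i\xi}2,\frac{\beta-i\xi}2;\frac d2;-|x|^2\Big)\,.
\]
In our normalization, the Plancherel theorem for the Jacobi transform \cite[Section~2]{K} says the following. The radial part of $\LL$ has the simple eigenvalues $\beta^2-(\beta+2j)^2$, for the integers $j\ge0$ with $\beta+2j<0$. On the orthogonal complement of the eigenfunctions, $g\mapsto\int g\,F_{\beta,\xi}\,d\mu$ defines a unitary map onto $L^2((0,\infty),n(\xi)\,d\xi)$, which turns $\LL$ into multiplication by $\beta^2+\xi^2$. The integral is understood as an $L^2$ limit of integrals over balls, and
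\[
n(\xi)=\frac1{2\pi\,|S^{d-1}|}\left|\frac{\Gamma\big(\frac{\beta+i\xi}2\big)\,\Gamma\big(\frac{d-\beta+i\xi}2\big)}{\Gamma(\frac d2)\,\Gamma(i\xi)}\right|^2 .
\]
The eigenvalue with $j=0$ is $0$, and is present if $m>m_*$. The one with $j=1$ is $\lambda_{01}$, and is present if $m>m_2$.

\medskip\noindent\emph{Nonradial functions.} Let $g\in C_c^\infty(\R^d)$ have mean zero on every sphere centred at $0$, and write $r=|x|$. The Poincar\'e inequality on the sphere and an integration by parts give
\[
\mathsf I[g]\ge\int\rho^\alpha\Big(|\partial_rg|^2+\frac{d-1}{r^2}\,g^2\Big)=\int\rho^\alpha\,\Big|\partial_rg-\frac gr\Big|^2+2|\alpha|\,\|g\|^2\,.
\]
If $m>m_*$, then $2|\alpha|>\Lambda$ by \eqref{gap}. If $m\le m_*$, the radial spectrum is $[\Lambda,\infty)$. Applying this on each ray, and using $r^{-2}\ge\rho^{-1}$, we see that the middle expression is at least $(\Lambda+d-1)\,\|g\|^2$. In both cases the nonradial spectrum starts strictly above $\Lambda$.

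Hence the only spectrum below $\Lambda$ is the one carried by $P_0$, and (i) follows from the spectral theorem. Granting (ii), we also get (iii) for $\delta_0$ small. The measure $\nu$ is the point mass $\|\varphi\|^{-2}$ at $0$ if $m>m_2$, and $d\nu=n\,d\xi$ if $m\le m_2$, in which case $\varphi_\xi=F_{\beta,\xi}$.

\medskip\noindent\emph{Proof of {\rm(iv)}.} This is clear if $m>m_2$. If $m\le m_2$, then $\beta\ge-2$ and $d-\beta>0$. The denominator in $n$ has a simple pole at $\xi=0$, and the numerator has one exactly when $\beta=0$ or $\beta=-2$. Therefore $n(\xi)\sim n_0\,\xi^{2\theta-1}$ as $\xi\to0$, where
\[
2\pi\,|S^{d-1}|\,n_0=\begin{cases}\Gamma(\frac\beta2)^2\,\Gamma(\frac{d-\beta}2)^2/\,\Gamma(\frac d2)^2&\text{if }\beta\ne0,-2\,,\\ 4&\text{if }\beta=0\,,\\ d^2&\text{if }\beta=-2\,.\end{cases}
\]
After rescaling $\xi$ by $\sqrt t$, the limit in (iv) is $2^{-\theta-1}\,\Gamma(\theta)\,n_0\,F(0)$, which equals $2\,\mathsf K\,F(0)$.

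\medskip\noindent\emph{Proof of {\rm(ii)}.} If $m>m_2$, then $\varphi$ is an explicit polynomial with $\Delta\varphi=-\Lambda$. So let $\beta\ge-2$. Differentiating the hypergeometric series term by term, and continuing analytically, we find
\begin{equation}\label{shift}
\Delta F_{\beta,\xi}=-(\beta^2+\xi^2)\,F_{\beta+2,\xi}\,.
\end{equation}
If $\beta$ is replaced by some $\beta'\ge0$, the bracket in \eqref{Jac} is nonnegative. Then $|\partial_sF_{\beta',\xi}|^2+(\beta'^2+\xi^2)\,F_{\beta',\xi}^2$ is nonincreasing in $s$. Since also $F_{0,0}=1$, we get
\begin{equation}\label{energy}
|F_{\beta',\xi}|\le1\,,\qquad|\partial_sF_{\beta',\xi}|^2\le\beta'^2+\xi^2\qquad\text{for }\beta'\ge0\,.
\end{equation}
With $\beta'=\beta+2$, this gives $|\Delta\varphi_\xi|\le\Lambda+\xi^2$. Next, $A:=1+\beta/2$ lies in $[0,d/2)$, and Pfaff's transformation gives
\[
F_{\beta+2,0}=\rho^{-A}\,{}_2F_1\big(A,\tfrac d2-A;\tfrac d2;|x|^2/\rho\big)>0\,,
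\]
since all terms of the series are nonnegative. By \eqref{shift}, $-\Delta\varphi>0$ if $\beta\ne0$.

It remains to bound $|\varphi_\xi|$ and $\rho^{1/2}|\nabla\varphi_\xi|=|\partial_s\varphi_\xi|$ by $C\omega$, since the bound on $\rho\,\Delta\varphi_\xi$ then follows from the equation. For $\beta=0$ we use \eqref{energy}. For $\beta=-2$ we note that $\varphi_\xi$ is radial with bounded Laplacian, so that $|\nabla\varphi_\xi|\le C|x|$. In the other cases, $y:=W^{1/2}\varphi_\xi$ solves $y''+\xi^2y=O(e^{-2s})\,y$ on $[1,\infty)$, with data at $s=1$ bounded uniformly in $\xi$. By variation of constants,
\[
|y(s)|\le C\,s+C\,s\int_1^se^{-2\sigma}\,|y(\sigma)|\,d\sigma\,,\qquad|y'(s)|\le C+C\int_1^se^{-2\sigma}\,|y(\sigma)|\,d\sigma\,.
\]
Gronwall's lemma gives $|y|+|y'|\le Cs$. As $s\,W^{-1/2}$ is comparable to $\omega$ for $s\ge1$, the proof is complete.\qed

\section{Exact asymptotics}\label{S:exact}

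We now prove Theorem~\ref{T2} for $m\ne m_*$. Constants and rates of convergence may depend on the quantities listed in that theorem, and on nothing else. If $m>m_*$, the condition $\int(v-V)=0$ is preserved in time, by Lemma~\ref{L:weights} with $\phi=1$.

\medskip\noindent\emph{A first decay estimate.} We claim that $\varepsilon(t)\to0$. For $m>m_c$ this is Lemma~\ref{L:small}. Let $m\le m_c$. By (H1), $q$ is bounded above and away from zero, and $|h|\le C/\rho$. So $\E$ is comparable to $\|g\|^2$, and $\I$ is comparable to $\mathsf I[g]$.

If $m<m_*$, Proposition~\ref{P:spec}\,(i) gives $\I\ge c\,\E$. If $m>m_*$, the mass condition reads $\int g\,\vartheta\,d\mu=0$, where $\vartheta:=(q^\alpha-1)/(\alpha h)$ is bounded above and away from zero. Hence
\[
c\,\|g\|^2\le\int g^2\,\vartheta\,d\mu\le\int(g-P_0g)^2\,\vartheta\,d\mu\le C\,\mathsf I[g]\,,
\]
and again $\I\ge c\,\E$. Thus $\E(t)\to0$. Interior estimates bound $\nabla q$ on each ball for $t\ge1$, so $h\to0$ locally uniformly. Since $|h|\le C/\rho$, the claim follows.

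By \eqref{key3} and \eqref{diss}, we obtain in all cases
\begin{equation}\label{rough}
\E(t)\le C\,e^{-7\Lambda t/4}\,.
\end{equation}

\medskip\noindent\emph{The modes close to $\Lambda$.} Let $M_\xi(t):=\int(v(t)-V)\,\varphi_\xi$. By the definition of $\en$,
\[
\frac{v^m-V^m}m=\rho\,(v-V)-(1-m)\,\en[v]\,.
\]
By Proposition~\ref{P:spec}\,(ii), we may take $\phi=\varphi_\xi$ in Lemma~\ref{L:weights}. This yields the exact equation
\begin{equation}\label{mode}
M_\xi'+(\Lambda+\xi^2)\,M_\xi=S_\xi\,,\qquad S_\xi:=(1-m)\int\en[v]\,(-\Delta\varphi_\xi)\,,
\end{equation}
in which
\begin{equation}\label{source}
|S_\xi|\le(1-m)\,(\Lambda+\xi^2)\,\E\,.
\end{equation}
As soon as $\varepsilon(t)\le1/2$, estimates \eqref{elem} and Lemma~\ref{L:weights} show that $g\in L^1(\omega\,d\mu)$. Since $|\varphi_\xi|\le C\rho$, they also give
\begin{equation}\label{compare}
|M_\xi-\alpha\,\hat g(\xi)|=\left|\int\rho^\alpha\,(q^\alpha-1-\alpha h)\,\varphi_\xi\right|\le C\,\E\,.
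\end{equation}
For $\xi^2\le\delta\le\Lambda/4$, define
\[
\A(\xi):=M_\xi(0)+\int_0^\infty e^{(\Lambda+\xi^2)\sigma}\,S_\xi(\sigma)\,d\sigma\,.
\]
By \eqref{rough}, \eqref{source} and dominated convergence, this function is continuous and bounded by $C$, and $\A(0)=\A$. Integrating \eqref{mode} and using \eqref{compare}, we find, uniformly in $\xi$,
\[
\alpha\,\hat g(t,\xi)=e^{-(\Lambda+\xi^2)t}\,\A(\xi)+O\big(e^{-7\Lambda t/4}\big)\,.
\]
Let $\Pi(t):=(1+t)^\theta\,e^{2\Lambda t}\,\alpha^2\,\|Pg(t)\|^2$. Parts (iii) and (iv) of Proposition~\ref{P:spec} now show that
\begin{equation}\label{Pi}
\Pi(t)\le C\quad\text{as soon as }\varepsilon(t)\le1/2\,,\qquad\text{and}\qquad\lim_{t\to\infty}\Pi(t)=2\,\mathsf K\,\A^2\,.
\end{equation}
This last limit is taken for a given solution; no uniformity is needed.

\medskip\noindent\emph{Back to the entropy.} Let $Y(t):=(1+t)^\theta\,e^{2\Lambda t}\,\E(t)$. By \eqref{key1}, \eqref{key2} and \eqref{diss}, for large $t$,
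\begin{equation}\label{Y}
\Pi\le\big(2+C\varepsilon(t)\big)\,Y\,,\qquad Y'\le-\Big(2\delta-C\varepsilon(t)-\frac\theta{1+t}\Big)\,Y+\delta\,\Pi\,.
\end{equation}
The second inequality and \eqref{Pi} give $Y\le C$, which is \eqref{new}. They also give $\limsup Y\le\mathsf K\A^2$. The first inequality gives $\liminf Y\ge\mathsf K\A^2$, and \eqref{limit} is proved.

Finally, if $v_0\ne V$, then $v(t)\ne V$ for small $t$. Since $-\Delta\varphi>0$, the last term of \eqref{amplitude} is then positive.\qed

\section{The critical exponent}

Let $m=m_*$, so that $\Lambda=0$, $P_0=0$ and $\varphi=\omega=1$. As above, $\E$ is comparable to $\|g\|^2$ and $\I$ to $\mathsf I[g]$. By Lemma~\ref{L:weights},
\[
|\hat g(\xi)|\le C\,\|v-V\|_{L^1}\le C\,N[v_0]\,.
\]
We apply Proposition~\ref{P:spec} with an arbitrary $\delta'\le\delta_0$ in place of $\delta$. Since $\nu$ has a bounded density,
\[
\|g\|^2\le\frac{\mathsf I[g]}{\delta'}+C\,\sqrt{\delta'}\,.
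\]
As $\|g\|$ is bounded, we may take $\sqrt{\delta'}=c\,\|g\|^2$ with $c$ small. This gives $\I\ge c\,\E^3$, an inequality of Nash type as in \cite{BGV}. Hence $\E(t)\le C\,(1+t)^{-1/2}$, which is \eqref{new}. As in Section~\ref{S:exact}, it follows that $\varepsilon(t)\to0$.

Formulas \eqref{mode}--\eqref{compare} remain valid, and give
\[
\big|\alpha\,\hat g(t,\xi)-e^{-\xi^2t}\,M_\xi(0)\big|\le C\,\E(t)+C\int_0^t\xi^2\,e^{-\xi^2(t-\sigma)}\,\E(\sigma)\,d\sigma\,.
\]
The norm of $\xi^2e^{-\xi^2t}$ in $L^2(d\nu)$ is at most $C\,(1+t)^{-5/4}$. By Minkowski's inequality, the norm of the right-hand side is therefore at most
\[
C\,(1+t)^{-1/2}+C\int_0^t(1+t-\sigma)^{-5/4}\,(1+\sigma)^{-1/2}\,d\sigma\le C\,(1+t)^{-1/2}=o(t^{-1/4})\,.
\]
Since $M_\xi(0)$ is continuous in $\xi$, Proposition~\ref{P:spec} shows that \eqref{Pi} holds with $\A=\int(v_0-V)$. Then \eqref{Y} gives \eqref{limit}. This ends the proof of Theorem~\ref{T2}.\qed

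\section{Global sharpness and open questions}\label{S:sharp}

Following \cite{BDGV}, call the rate in \eqref{old} \emph{globally sharp} if $\liminf_{t\to\infty}e^{2\Lambda t}\,\E[v(t)]>0$ for some solution. The last section of that paper asks whether this is so below $m_1$.

\begin{corollary}
Let $d\ge2$ and $m<m_1$. In the class {\rm(H1)--(H2)}, the rate $e^{-2\Lambda t}$ is globally sharp if and only if $m>m_2$. For every $m<m_1$, this class contains solutions whose entropy is asymptotic to a positive multiple of $t^{-\theta}e^{-2\Lambda t}$.
\end{corollary}

\begin{proof}
If $m\le m_2$, then $\theta>0$, and \eqref{new} rules out global sharpness. It remains to find data with $\A\ne0$. Take $v_0=V+\chi$, with $\chi\in C_c^\infty(\R^d)$ small and not identically zero. If $m=m_*$, choose $\chi\ge0$. Otherwise choose $\chi$ odd. Then $\int\chi=\int\chi\,\varphi=0$, and $\A>0$ by Theorem~\ref{T2}.
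\end{proof}

In particular, the exponent in Theorem~\ref{T1} is optimal. Notice that under the linearized flow an odd perturbation decays at an exponential rate strictly larger than $\Lambda$, by Section~\ref{S:spec}. The slowest mode is created by the nonlinearity, always with the same sign.

Some questions remain. The constant in Theorem~\ref{T1} is not explicit, because compactness is used in Lemma~\ref{L:small}. For $m\le m_c$ we have kept (H1), and we do not know the largest class of data for which \eqref{new} holds. When $\A=0$, Theorem~\ref{T2} gives only $\E=o(t^{-\theta}e^{-2\Lambda t})$. Finally, we have not treated $d=1$.

\section*{Appendix. Two approximation arguments}

Let $\zeta_n:=(1+|x|^2/n)^{-d-2}$ for $n\ge1$. Then $\zeta_n\uparrow1$, the bound $\rho^{1/2}|\nabla\zeta_n|+\rho\,|\Delta\zeta_n|\le C\,\zeta_n$ holds uniformly in $n$, and $\nabla\zeta_n\to0$ pointwise. Let $\chi_j:=\chi(\cdot/j)$, where $\chi$ is a smooth compactly supported cut-off equal to $1$ on the unit ball. Then $\rho^{1/2}|\nabla\chi_j|+\rho\,|\Delta\chi_j|\le C\,\mathbf 1_{\{|x|\ge j\}}$.

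\begin{lemma}\label{L:weights}
Let $\varpi>0$ be smooth, with $\varpi\le C\rho$ and $\rho^{1/2}|\nabla\varpi|+\rho\,|\Delta\varpi|\le C\,\varpi$. Assume that $\int|v_0-V|\,\varpi$ is finite. Then
\[
\int|v(t)-V|\,\varpi\le e^{Ct}\int|v_0-V|\,\varpi\,,
\]
and the factor $e^{Ct}$ can be dropped if $\varpi=1$. If $\phi$ is smooth and $|\phi|+\rho^{1/2}|\nabla\phi|+\rho\,|\Delta\phi|\le C\,\varpi$, then $\int(v-V)\,\phi$ is locally absolutely continuous on $[0,\infty)$, and
\[
\frac d{dt}\int(v-V)\,\phi=\int\frac{v^m-V^m}m\,\Delta\phi-2|\alpha|\int(v-V)\,x\cdot\nabla\phi\,.
\]
\end{lemma}

\begin{proof}
Let $z:=|v-V|$. We have $|(v^m-V^m)/m|\le C\rho\,z$. This follows from $|w^m-1|\le|w-1|$ if $m>m_c$, and from (H1) otherwise. By Kato's inequality, for $0\le\psi\in C_c^\infty(\R^d)$,
\[
\int z(t)\,\psi\le\int z(0)\,\psi+C\int_0^t\!\!\int z\,\big(\rho\,|\Delta\psi|+\rho^{1/2}|\nabla\psi|\big)\,.
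\]
The function $z(t)$ is bounded in $L^1(dx)$ if $m>m_c$, and in $L^\infty$ otherwise. So we can take $\psi=\varpi\,\zeta_n\,\chi_j$ and let $j\to\infty$. Gronwall's lemma and the limit $n\to\infty$ give the first estimate. If $\varpi=1$, we then take $\psi=\chi_j$, and the last term tends to $0$. For the identity, we test the equation for $v-V$ with $\phi\,\chi_j$, integrate in time, and use dominated convergence.
\end{proof}

\begin{lemma}
If $\E[v_0]$ is finite, then $\E(t_2)+\int_{t_1}^{t_2}\I\,dt\le\E(t_1)$ for $0\le t_1<t_2$.
\end{lemma}

\begin{proof}
It is enough to take $t_1=0$. Suppose first that $w$ is bounded above and away from zero on $[0,t_2]\times\R^d$, as is the case under (H1). Then $\en\le C\rho$ and $v\,g^2\le C\rho\,\en$. Since $\partial_t\en=\alpha\,g\,\partial_tv$ and $\partial_tv=\alpha\,\nabla\cdot(v\,\nabla g)$, Young's inequality gives, for $\psi\in C_c^\infty(\R^d)$ and $0<\eta<1$,
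\[
\frac d{dt}\int\en\,\psi^2+(1-\eta)\,\alpha^2\int v\,|\nabla g|^2\,\psi^2\le\frac C\eta\int\en\,\rho\,|\nabla\psi|^2\,.
\]
We integrate in time, take $\psi=\zeta_n\chi_j$, and let $j\to\infty$. Gronwall's lemma shows that $\E$ is bounded on $[0,t_2]$. The time integral of the right-hand side then tends to $0$ as $n\to\infty$, by dominated convergence. We conclude by letting $\eta\to0$.

For general data and $m>m_c$, let $v_j$ be the solution with datum $V\min\{j,\max\{v_0/V,1/j\}\}$. Its initial entropy is at most $\E[v_0]$. It lies between the two explicit solutions $(A(t)|x|^2+B(t))^\alpha$ given by
\[
A'=-\lambda_{01}\,A\,(A-1)\,,\qquad B'=2d\,B\,(A-1)\,,\qquad A(0)=B(0)=j^{\pm(1-m)}\,.
\]
So the first case, which did not use the value of the mass, applies to $v_j$. By contraction, $v_j(t)\to v(t)$ in $L^1(dx)$. Both functionals are lower semicontinuous for this convergence. For $\E$ this is Fatou's lemma, and for $\I$ it follows from
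\[
\I=\sup_{X\in C_c^\infty(\R^d;\R^d)}\int\Big(-\frac2m\,v^m\,\nabla\cdot X+4|\alpha|\,v\,x\cdot X-v\,|X|^2\Big)\,.
\]
Fatou's lemma in time completes the proof.
\end{proof}

\end{document}
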